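\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\su}{\mathbb{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Quaternionic Loewner chains]{Quaternionic Loewner chains and the Bieberbach inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the slice regular functions $f(q)=q+q^2a_2+\cdots$ on the quaternionic unit ball which start a Loewner chain. This class contains the slice extensions of the classical univalent functions and the slice starlike functions, for which $|a_n|\le n$ is known. We prove that Loewner's inequality $|a_3|\le3$ holds in the whole class, whereas de Branges' theorem does not: for every $n\ge6$ there are functions with $|a_n|>n$, arbitrarily close to a Koebe function, and the excess can be of order $n$. The cases $n=4,5$ are left open. Our examples are not claimed to be injective, so the Bieberbach conjecture for injective slice regular functions is not decided here.
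\end{abstract}

\maketitle

\section{Introduction}

\subsection{The coefficient problem in the quaternionic setting}

Let $f(z)=z+a_2z^2+\cdots$ be univalent in the unit disc. Bieberbach conjectured in 1916 that
\begin{equation}\label{B}
|a_n|\le n\qquad\forall n\ge2 .
\end{equation}
Loewner \cite{Loe} proved \eqref{B} for $n=3$ and de Branges \cite{dB} proved it for every $n$. Both proofs embed $f=f_0$ in a family of functions $f_t(z)=e^tz+\cdots$ solving
\begin{equation}\label{classical}
\partial_tf_t(z)=zf_t'(z)\,p_t(z),\qquad \re p_t>0 .
\end{equation}
Every normalized univalent function admits such an embedding, and every solution for which $(e^{-t}f_t)$ is locally bounded consists of univalent functions (cf. \cite[Chapter 6]{Pom}). Hence de Branges' theorem can be read in two equivalent ways: as a result on injective functions, or as a result on the evolution equation \eqref{classical}. Outside the complex plane the two readings need not agree. In several complex variables, where the coefficients of injective mappings admit no bound at all, it is the second one which is retained (cf. \cite{GHK}).

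Over the quaternions $\HH$, the role of holomorphic functions is played by the \emph{slice regular functions} of Gentili and Struppa \cite{GS}. On the unit ball $\BB$ these are the convergent series $\sum_nq^na_n$ with $a_n\in\HH$. They form a noncommutative algebra under the \emph{slice product}
\[
\Big(\sum_nq^na_n\Big)*\Big(\sum_nq^nb_n\Big):=\sum_nq^n\sum_{k=0}^na_kb_{n-k}.
\]
Gal, Gonz\'alez-Cervantes and Sabadini \cite{GGS} observed that \eqref{B} holds when the coefficients lie in one complex plane and $f$ is injective on that plane. Ren and Wang \cite{RW} proved growth and distortion theorems under the same hypothesis. Xu and Ren \cite{XR} proved \eqref{B} for \emph{slice starlike} functions, whose coefficients need not commute.

These two classes have a common source. The functions in both of them start a solution of
\begin{equation}\label{L}
\partial_tf_t=(qf_t')*p_t,\qquad \re p_t>0 .
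\end{equation}
In the first class the coefficients of all the $p_t$ commute, and in the second $p_t$ does not depend on $t$. One is thus led to ask whether de Branges' theorem holds for \eqref{L} when neither simplification is available. This is the Loewner form of the quaternionic Bieberbach problem. We have not found it treated, or explicitly posed, in print. The classical proof does not apply, because it passes through $\log(f_t(z)/z)$, and the logarithm is not compatible with \eqref{L} when $f_t$ and $p_t$ do not commute.

\subsection{An answer to the problem}

Let $\LL$ be the class of the initial elements $f_0(q)=q+\sum_{n\ge2}q^na_n$ of the normalized solutions of \eqref{L} (see Definition \ref{D:chain}), and set
\[
A_n:=\sup_{f_0\in\LL}|a_n| .
\]

\medskip
\noindent\textbf{Theorem A.} \emph{We have $A_2=2$ and $A_3=3$. On the other hand, $A_n>n$ for every $n\ge6$, and $\liminf_{n\to\infty}A_n/n>1$.}
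\medskip

The counterexamples are obtained from the chain of the Koebe function $\sum_nq^n\,nj^{n-1}$ by letting the imaginary unit $j$ turn slowly in time. For such chains \eqref{L} can be solved by iterated integrals. The second variation of $|a_n|$ is then governed by the kernel
\[
U_{n-1}(1-2|x-y|),\qquad x,y\in[0,1],
\]
where $U_{n-1}$ is the Chebyshev polynomial of the second kind. Inequality \eqref{B} would force this kernel to be positive definite, and we show that it is not as soon as $n\ge6$.

The result has two limits. It does not decide the indices $n=4,5$. Moreover, equation \eqref{L} is not known to produce injective functions, and we do not claim that our examples are injective. Therefore the conjecture that \eqref{B} holds for all \emph{injective} slice regular functions is neither proved nor disproved here. What Theorem A shows is that this conjecture cannot be deduced from \eqref{L} alone, as happens in the complex case, and that the results of \cite{GGS} and \cite{XR} have no common extension to $\LL$.

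\subsection{Structure of the paper}
Section \ref{S:prelim} collects what we need on functions with positive real part. In Section \ref{S:chains} we define Loewner chains and prove that they exist. Section \ref{S:examples} contains the examples, including the chains driven by imaginary units. The Chebyshev kernels are studied in Section \ref{S:kernels}, and Theorem A is proved in Section \ref{S:main}.

\section{Preliminaries}\label{S:prelim}

We write $\su:=\{q\in\HH: q^2=-1\}$, $\CC_I:=\RR+\RR I$ for $I\in\su$, and $\langle a,b\rangle:=\re(\bar ba)$. We use the stem functions of \cite{GP}. Let $\HH_\CC:=\HH+\iota\HH$, where $\iota$ is central and $\iota^2=-1$, with the Euclidean scalar product of $\HH^2$. The \emph{stem function} of $f(q)=\sum q^na_n$ is
\[
F(z)=F_1(z)+\iota F_2(z):=\sum z^na_n,\qquad z=x+\iota y,\quad |z|<1 .
\]
One has $f(x+yI)=F_1(z)+IF_2(z)$ for every $I\in\su$, and the slice product corresponds to the pointwise product of stem functions.

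\begin{Def}
We denote by $\PP$ the convex set of the slice regular functions $p(q)=1+2\sum_{n\ge1}q^nc_n$ on $\BB$ such that $\re p>0$.
\end{Def}

The coefficient bounds in the next lemma are known (cf. \cite{RW2,XR}). We include the short proof, since it comes with inequality \eqref{energy}, which is needed later.

\begin{Lem}\label{L:P}
Let $p\in\PP$. The following statements hold.
\begin{itemize}
\item[(a)] The function $p$ has a slice inverse $p^{-*}$, which belongs to $\PP$.
\item[(b)] For every polynomial $\phi(q)=\sum q^n\phi_n$ and every $r\in\left]0,1\right]$,
\begin{equation}\label{energy}
\sum_nr^{2n}\langle(\phi*p)_n,\phi_n\rangle\ \ge\ \frac{1-r}{1+r}\sum_nr^{2n}|\phi_n|^2 ,
\end{equation}
where $(\phi*p)_n$ is the $n$-th coefficient of $\phi*p$.
\item[(c)] $|c_n|\le1$ for every $n$, and $|c_2-c_1^2|\le1-|c_1|^2$.
\end{itemize}
\end{Lem}

\begin{proof}
For $P=P_1+\iota P_2$ and $A=A_1+\iota A_2$ in $\HH_\CC$ we have
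\[
\langle AP,A\rangle=\re\big(|A|^2P_1+vP_2\big),\qquad v:=\bar A_2A_1-\bar A_1A_2 .
\]
Here $v$ is imaginary and $|v|\le|A|^2$. For $A=1-\iota I$ we get $v=|A|^2I$. Consequently
\begin{equation}\label{accretive}
\min_{|A|=1}\langle AP,A\rangle=\min_{I\in\su}\re(P_1+IP_2).
\end{equation}
If this number is positive, then $P$ is invertible, and $\langle AP^{-1},A\rangle=\langle B,BP\rangle>0$ for $A=BP\ne0$. Applying this to the values of the stem function of $p$ we obtain (a).

On each disc $\BB\cap\CC_I$ the function $\re p$ is positive and harmonic, so $\re p\ge(1-r)/(1+r)$ on $\{|q|=r\}$ by Harnack's inequality. For $r<1$, \eqref{energy} follows from \eqref{accretive} and Parseval's identity on the circle $|z|=r$. The case $r=1$ follows by continuity.

Let $u$ be a unit quaternion and take $r=1$ in \eqref{energy}. The choice $\phi=1+q^nu$ gives $1+\langle c_n,u\rangle\ge0$. The choice $\phi=1-q(c_1+u\bar c_1)+q^2u$ gives $1-|c_1|^2+\langle c_2-c_1^2,u\rangle\ge0$. Since $u$ is arbitrary, (c) follows.
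\end{proof}

\section{Loewner chains}\label{S:chains}

\begin{Def}\label{D:chain}
A \emph{driver} is a family $p_t(q)=1+2\sum_{n\ge1}q^nc_n(t)$, $t\ge0$, of functions in $\PP$ with measurable coefficients $c_n$. A \emph{Loewner chain} with this driver is a family of slice regular functions on $\BB$,
\[
f_t(q)=e^t\sum_{n\ge1}q^na_n(t),\qquad a_1\equiv1,\quad t\ge0,
\]
such that $(e^{-t}f_t)$ is locally uniformly bounded, each $a_n$ is locally absolutely continuous, and \eqref{L} holds coefficientwise for almost every $t$. The set of all the initial elements $f_0$ is denoted by $\LL$.
\end{Def}

In terms of coefficients, \eqref{L} reads
\begin{equation}\label{ODE}
\dot a_n=(n-1)a_n+2\sum_{k=1}^{n-1}k\,a_kc_{n-k},\qquad n\ge2 .
\end{equation}

\begin{Prop}\label{P:existence}
For every driver, system \eqref{ODE} has exactly one solution in which each $a_n$ is bounded, namely
\begin{equation}\label{recursion}
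a_n(t)=-2\int_t^\infty e^{(n-1)(t-s)}\sum_{k=1}^{n-1}k\,a_k(s)c_{n-k}(s)\,ds .
\end{equation}
This solution defines the unique Loewner chain with the given driver, and
\begin{equation}\label{area}
\sum_{n\ge1}n|a_n(t)|^2r^{2n}\le\frac{r^2}{(1-r)^4}\qquad\forall t\ge0,\quad\forall r\in\left]0,1\right[ .
\end{equation}
\end{Prop}

\begin{proof}
The first assertion follows by induction from $|c_n|\le1$. The coefficients of a Loewner chain are bounded, by the Cauchy estimates, so uniqueness holds. It remains to prove \eqref{area}, which yields both convergence on $\BB$ and local boundedness.

Fix $N$, $t_0$, $r_0$, and define $r=r(t)\in\left]0,1\right[$ for $t\ge t_0$ by
\[
\frac{r}{(1-r)^2}=e^{t_0-t}\frac{r_0}{(1-r_0)^2},\qquad\text{so that}\qquad\frac{\dot r}{r}=-\frac{1-r}{1+r}.
\]
Put $E(t):=e^{2t}\sum_{n\le N}n|a_n(t)|^2r^{2n}$ and $\phi:=e^t\sum_{n\le N}q^nna_n(t)$. By \eqref{ODE} and \eqref{energy}, for almost every $t$,
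\[
\tfrac12\dot E=\sum_nr^{2n}\langle(\phi*p_t)_n,\phi_n\rangle-\frac{1-r}{1+r}\sum_nr^{2n}|\phi_n|^2\ge0 .
\]
Since the $a_n$ are bounded, $E(t)\to e^{2t_0}r_0^2/(1-r_0)^4$ as $t\to\infty$. Hence $E(t_0)$ does not exceed this limit, and we let $N\to\infty$.
\end{proof}

In particular $A_n=O(n^{3/2})$.

\section{Examples of Loewner chains}\label{S:examples}

\subsection{Extensions of univalent functions}\label{SS:one}
Let $p(q)=1+2\sum q^nc_n$ have coefficients in $\CC_I$. For every $J\in\su$,
\[
\re p(x+yJ)=\tfrac{1+\langle I,J\rangle}{2}\re p(x+yI)+\tfrac{1-\langle I,J\rangle}{2}\re p(x-yI).
\]
Therefore $p\in\PP$ as soon as $\re p>0$ on $\BB\cap\CC_I$. Every normalized univalent function on this disc is the initial element of a classical Loewner chain satisfying \eqref{classical} (cf. \cite[Theorems 6.1 and 6.2]{Pom}). It follows that its slice regular extension belongs to $\LL$. In particular $\LL$ contains the Koebe functions $\sum_nq^n\,nu^{n-1}$, $|u|=1$, and $A_n\ge n$.

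\subsection{Starlike and close-to-convex functions}
Let $f$ and $g$ be slice regular functions of the form $q+O(q^2)$ such that
\[
qf'=g*h_1,\qquad qg'=g*h_2,\qquad h_1,h_2\in\PP .
\]
The case $f=g$ is the starlikeness condition of \cite{XR}, written by means of the slice product. The general case is the corresponding notion of close-to-convexity. Set
\[
f_t:=f+(e^t-1)g,\qquad p_t:=\big(e^{-t}h_1+(1-e^{-t})h_2\big)^{-*}.
\]
Then $p_t\in\PP$ by Lemma \ref{L:P}(a), and $(qf_t')*p_t=e^tg=\partial_tf_t$. Thus $f\in\LL$.

\subsection{Chains driven by imaginary units}
Let $\kappa:[0,1]\to\su$ be measurable, and define
\begin{equation}\label{driver}
p_t(q):=(1+q^2)^{-1}\big(1-q^2-2q\,\kappa(e^{-t})\big).
\end{equation}
On the plane $\CC_\kappa$, with $\kappa=\kappa(e^{-t})$, this function equals $(1-z\kappa)/(1+z\kappa)$. Hence $(p_t)$ is a driver, by Section \ref{SS:one}. Its chain can be expressed through the iterated integrals
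\[
M_0(x):=1,\qquad M_m(x):=m!\int_{0<x_1<\dots<x_m<x}\kappa(x_1)\cdots\kappa(x_m)\,dx_1\cdots dx_m .
\]

\begin{Lem}\label{L:signature}
Let $w:=q(1-q^2)^{-1}$. As a power series in $q$, the Loewner chain with driver \eqref{driver} is
\begin{equation}\label{signature}
f_t=\sum_{m\ge0}w^{m+1}d_m(t),\qquad d_m(t):=2^me^{(m+1)t}M_m(e^{-t}).
\end{equation}
\end{Lem}

\begin{proof}
The series $w$ has real coefficients, so it is central for the slice product. Since $qw'=q(1+q^2)(1-q^2)^{-2}$, for the series \eqref{signature} we find
\[
(qf_t')*p_t=\sum_{m\ge0}(m+1)\big(w^{m+1}d_m-2w^{m+2}d_m\,\kappa(e^{-t})\big).
\]
From $M_m'=mM_{m-1}\kappa$ we obtain $\dot d_m=(m+1)d_m-2m\,d_{m-1}\kappa(e^{-t})$, which is \eqref{L}. Moreover $|M_m(x)|\le x^m$, so that $|e^{-t}d_m|\le2^m$ and every coefficient of $e^{-t}f_t$ is bounded. We conclude by Proposition \ref{P:existence}.
\end{proof}

We now let $\kappa$ move on a great circle of $\su$. Let $i,j$ be the usual quaternionic units. For a bounded measurable function $\omega:[0,1]\to\RR$ we set
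\begin{equation}\label{kappa}
\kappa(x):=e^{i\eta(x)}j,\qquad \eta(x):=2\int_0^x\omega(y)\,dy,
\end{equation}
and we denote by $f^\omega\in\LL$ the initial element of the corresponding chain. Recall that
\[
U_{n-1}(\cos\varphi)=\frac{\sin n\varphi}{\sin\varphi},\qquad \sum_{n\ge1}U_{n-1}(c)z^{n-1}=\frac1{1-2cz+z^2},
\]
that $U_{n-1}$ has the parity of $n-1$, and that $|U_{n-1}|\le U_{n-1}(1)=n$ on $[-1,1]$. We introduce the quadratic form
\begin{equation}\label{Q}
Q_n(\omega):=\int_0^1\!\!\int_0^1U_{n-1}(1-2|x-y|)\,\omega(x)\omega(y)\,dx\,dy .
\end{equation}

\begin{Prop}\label{P:variation}
If $\|\omega\|_1\le1$, then the $n$-th coefficient $a_n$ of $f^\omega$ satisfies
\begin{equation}\label{variation}
|a_n|\ \ge\ n-\frac12Q_n(\omega)-\frac n{20}\|\omega\|_1^4 .
\end{equation}
\end{Prop}

\begin{proof}
Write $U_{n-1}(c)=\sum_mu_mc^m$, and let $\pi_m\in\RR$ be the coefficient of $q^n$ in $2^mw^{m+1}$. For real $c$ and small real $q$,
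\[
\sum_{m\ge0}2^mw^{m+1}(cj)^m=\frac{q}{1-2c\,qj+(qj)^2}.
\]
Comparing coefficients we get $\pi_mj^m=u_mj^{n-1}$. Lemma \ref{L:signature} then gives
\begin{equation}\label{an}
a_n=\sum_m\pi_mM_m(1)=\Big(\sum_mu_m\,M_m(1)j^{-m}\Big)j^{n-1}.
\end{equation}

Let $\EE_m$ denote the expectation with respect to $m$ independent uniform points $X_1,\dots,X_m$ of $[0,1]$, and let $x_1<\dots<x_m$ be their increasing rearrangement. Since $je^{i\eta}=e^{-i\eta}j$,
\[
M_m(1)j^{-m}=\EE_m\exp\Big(i\sum_{l=1}^m(-1)^{l-1}\eta(x_l)\Big).
\]
As in Kac's treatment of the telegraph equation \cite{Kac}, we introduce the random sign $\sigma(y):=\prod_l\sgn(X_l-y)$. Integrating between consecutive points $x_l$ we find
\[
\sum_{l=1}^m(-1)^{l-1}\eta(x_l)=\int_0^1\sigma\omega-(-1)^m\int_0^1\omega .
\]
The indices $m$ with $u_m\ne0$ all have the same parity. Thus the last term only contributes a common factor of modulus one to \eqref{an}, and
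\begin{equation}\label{cos}
|a_n|=\Big|\sum_mu_m\EE_m\exp\Big(i\int_0^1\sigma\omega\Big)\Big|\ \ge\ \sum_mu_m\EE_m\cos\Big(\int_0^1\sigma\omega\Big).
\end{equation}

By independence, for $y=(y_1,\dots,y_{2k})\in[0,1]^{2k}$,
\[
\EE_m\big[\sigma(y_1)\cdots\sigma(y_{2k})\big]=\theta(y)^m,\qquad \theta(y):=\int_0^1\prod_{s=1}^{2k}\sgn(x-y_s)\,dx\in[-1,1].
\]
Expanding the cosine, we see that the right-hand side of \eqref{cos} equals
\[
n+\sum_{k\ge1}\frac{(-1)^k}{(2k)!}\int_{[0,1]^{2k}}U_{n-1}(\theta(y))\,\omega(y_1)\cdots\omega(y_{2k})\,dy .
\]
For $k=1$ we have $\theta(y)=1-2|y_1-y_2|$, so the first term of the series is $-\frac12Q_n(\omega)$. The sum of the remaining terms has modulus at most $n(\cosh1-\frac32)\|\omega\|_1^4\le\frac n{20}\|\omega\|_1^4$.
\end{proof}

\section{The Chebyshev kernels}\label{S:kernels}

In view of \eqref{variation}, we look for negative values of $Q_n$.

\begin{Prop}\label{P:negative}
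For every $n\ge6$ there is a smooth function $\omega:[0,1]\to\RR$ such that $Q_n(\omega)<0$.
\end{Prop}

\begin{proof}
Write $U:=U_{n-1}$ and $N:=n^2$. Call an integer $\ell\ge1$ \emph{admissible} if $\ell\equiv n-1\pmod 2$, and put $\nu:=\pi\ell/2$. It suffices to find an admissible $\ell$ such that
\[
J:=Q_n(\cos2\nu x)+Q_n(\sin2\nu x)<0 .
\]

\emph{Step 1: a formula for $J$.} The function $u\mapsto U(1-2u)\cos2\nu u$ is invariant under $u\mapsto1-u$. Using this symmetry and repeated integration by parts, we get
\begin{align*}
J&=2\int_0^1(1-u)U(1-2u)\cos2\nu u\,du\\
&=\int_0^1U(1-2u)\cos2\nu u\,du=\sum_{k\ge0}(-1)^k\frac{U^{(2k+1)}(1)}{\nu^{2k+2}} .
\end{align*}
Differentiating the equation $(1-c^2)U''-3cU'+(N-1)U=0$ at $c=1$ gives $(2l+3)U^{(l+1)}(1)=(N-(l+1)^2)U^{(l)}(1)$ for every $l\ge0$. Hence $U'(1)>0$ and
\[
J=\frac{U'(1)}{\nu^2}\big(1-r_1+r_1r_2-r_1r_2r_3+\cdots\big),\qquad
r_k:=\frac{(N-4k^2)(N-(2k+1)^2)}{(4k+1)(4k+3)\,\nu^2},
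\]
the sum being finite. As long as $r_1\cdots r_{k-1}\ne0$, we have $0\le r_k\le35r_1/((4k+1)(4k+3))$. Therefore, if $r_1\le7/2$, the products $r_1\cdots r_k$ are nonnegative and nonincreasing for $k\ge2$. Truncating the alternating sum after its fifth term, we see that $J<0$ provided that
\begin{equation}\label{G}
r_1\le\frac72\qquad\text{and}\qquad G:=\frac1{r_1}+r_2T<1,\quad\text{where } T:=1-r_3(1-r_4).
\end{equation}

\emph{Step 2: the indices $6\le n\le16$.} For the following values of $\ell$, substitution shows that $r_1<7/2$ and gives the stated bounds for $G$.
\[
{\setlength{\arraycolsep}{4pt}
\begin{array}{c|ccccccccccc}
n&6&7&8&9&10&11&12&13&14&15&16\\ \hline
\ell&3&4&5&6&7&8&9&10&11&14&15\\
G<&0.9997&0.98&0.96&0.95&0.95&0.95&0.96&0.97&0.99&0.97&0.98
\end{array}}
\]
In the tightest case, $n=6$, we have $r_3=0$ and $G=35\nu^2/864+20/(9\nu^2)$, with $\nu^2=9\pi^2/4\in[22.206,\,22.207]$.

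\emph{Step 3: the indices $n\ge17$.} Let $D:=(N-4)(N-9)\ge79800$. For $\ell\le18$ we have $r_1=4D/(35\pi^2\ell^2)>2.8$. Choose the largest admissible $\ell$ such that $r_1\ge2.2$. Then $\ell\ge17$, and by maximality
\[
2.2\le r:=r_1<2.2\,(19/17)^2<2.75 .
\]
Put $B:=\frac{35}{195}r\le0.494$ and $C:=\frac{35}{323}r\ge0.238$. Then
\[
r_2=\tfrac{35}{99}\,r(1-\delta_2),\qquad r_3=B(1-\delta_3),\qquad r_4=C(1-\delta_4),
\]
where
\[
\delta_2=\frac{28(N-13)}{D},\qquad\delta_3=\frac{72(N-24)}{D},\qquad\delta_4=\frac{132(N-39)}{D}.
\]
Since $N\ge289$, these numbers lie in $\left]0,1\right[$ and satisfy $\delta_3\le0.24$, $\delta_3\le\frac{18}7\delta_2$ and $\delta_4\ge1.72\,\delta_3$. In particular $(1-\delta_3)\delta_4\ge1.3\,\delta_3$. Setting $T_0:=1-B(1-C)\ge0.6$, we obtain
\[
T-T_0=B\big((1-C)\delta_3-C(1-\delta_3)\delta_4\big)\le B(1-2.3\,C)\delta_3\le0.6\,\delta_2\le T_0\delta_2 .
\]
Thus $(1-\delta_2)T\le T_0$, and
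\[
r(G-1)\le R(r):=1-r+\tfrac{35}{99}r^2\Big(1-\tfrac{35}{195}r\big(1-\tfrac{35}{323}r\big)\Big).
\]
The polynomial $R$ is convex, because $R''$ is a quadratic with negative discriminant and positive leading coefficient. Moreover $R(2.2)<-0.003$ and $R(2.75)<-0.002$. Hence $R(r)<0$, and \eqref{G} holds.
\end{proof}

To obtain an excess of order $n$ we need a single profile which works at all scales. Let
\[
K(t):=\frac{\sin\sqrt{|t|}}{\sqrt{|t|}},\qquad Q_\infty(\phi):=\int_0^\infty\!\!\int_0^\infty K(t-t')\,\phi(t)\overline{\phi(t')}\,dt\,dt' .
\]

\begin{Lem}\label{L:limit}
There is a bounded measurable function $\phi:[0,\infty[\,\to\RR$ with compact support such that $\|\phi\|_1=1$ and $Q_\infty(\phi)<0$.
\end{Lem}

\begin{proof}
Suppose not. As $K$ is real, even and bounded, $Q_\infty$ is then nonnegative on all complex valued integrable functions. Taking $\phi(t)=e^{-st}$ with $\re s>0$, we get $\re\widehat K(s)\ge0$, where
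\[
\widehat K(s):=\int_0^\infty e^{-st}K(t)\,dt=\sum_{k\ge0}\frac{(-1)^kk!}{(2k+1)!\,s^{k+1}}=\frac1s\int_0^1e^{-(1-v^2)/(4s)}\,dv .
\]
The last equality follows from $\int_0^1(1-v^2)^k\,dv=4^k(k!)^2/(2k+1)!$. Letting $s\to i/(8\pi)$ we find
\[
0\le8\pi\int_0^1\sin\big(2\pi(1-v^2)\big)\,dv=4\pi\int_0^1\frac{\sin2\pi x}{\sqrt{1-x}}\,dx .
\]
The last integral is negative, because $(1-x)^{-1/2}$ is strictly increasing. This is a contradiction.
\end{proof}

\section{The Bieberbach inequality for Loewner chains}\label{S:main}

We can now state Theorem A in a more precise form.

\begin{Thm}\label{T:main}
The following statements hold.
\begin{itemize}
\item[(a)] Every $f\in\LL$ satisfies $|a_2|\le2$ and $|a_3|\le3$. Both bounds are attained by the Koebe functions.
\item[(b)] Let $n\ge6$. Every neighbourhood of the Koebe function $\sum_mq^m\,mj^{m-1}$, in the topology of locally uniform convergence, contains a function $f\in\LL$ with $|a_n|>n$.
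\item[(c)] There is $\delta>0$ such that $A_n\ge(1+\delta)n$ for all sufficiently large $n$.
\end{itemize}
\end{Thm}

Part (a) is proved in the first subsection below, and parts (b) and (c) in the second.

\subsection{The second and third coefficients}

We follow Loewner's argument \cite{Loe}. Noncommutativity produces one additional term, which is controlled by the next lemma.

\begin{Lem}\label{L:area}
Let $h\in\left]0,\pi/2\right[$ and $\rho(x):=1-x\sin^2h$. If $\beta:[0,1]\to\CC$ is bounded and measurable, and $\Gamma(x):=\int_0^x\beta$, then
\[
2\re\Big(e^{-2ih}\int_0^1\Gamma\bar\beta\Big)\le\int_0^1\rho\,|\beta|^2 .
\]
\end{Lem}

\begin{proof}
Let $\tau(x):=\sin2h\int_0^x\rho^{-1}$. By convexity of the tangent,
\[
\tau(1)=4\cot h\int_0^h\tan\varphi\,d\varphi\le2h<\pi .
\]
For $x\in\left]0,1\right]$ we may therefore define
\[
g:=\sin2h\cot\tau-\cos2h=\frac{\sin(2h-\tau)}{\sin\tau}\ge0,\qquad\Theta:=e^{-2ih}+g=\sin2h\,(\cot\tau-i).
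\]
Then $g'=-|\Theta|^2/\rho$, and almost everywhere
\[
0\le\rho^{-1}|\rho\beta-\Theta\Gamma|^2=\rho|\beta|^2-2\re\big(e^{-2ih}\Gamma\bar\beta\big)-\big(g|\Gamma|^2\big)' .
\]
Since $g|\Gamma|^2=O(x)$ as $x\to0$, and $g(1)\ge0$, the claim follows by integration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}\textup{(a)}]
Regard $c_1$ and $c_2$ as functions of $x=e^{-t}$. Formula \eqref{recursion} gives
\[
a_2=-2\int_0^1c_1,\qquad a_3=8\iint_{0<y<x<1}c_1(y)c_1(x)\,dy\,dx-2\int_0^1x\,c_2(x)\,dx .
\]
Hence $|a_2|\le2$. By density, it remains to prove that $\re(\xi a_3)\le3$ for every nonreal unit quaternion $\xi$.

Choose orthogonal imaginary units $i,j$ such that $\xi=-e^{-2ih}$ with $h\in\left]0,\pi/2\right[$, and identify $\CC_i$ with $\CC$. Write $c_1=\alpha+\beta j$, with $\alpha$ and $\beta$ complex valued. Fix $\zeta\in\CC$ with $\zeta^2=\xi$, and put $\zeta\alpha=u+iv$, with $u$ and $v$ real valued. We have
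\begin{equation}\label{product}
\re\big(\xi c_1(y)c_1(x)\big)=u(y)u(x)-v(y)v(x)+\re\big(e^{-2ih}\beta(y)\overline{\beta(x)}\big).
\end{equation}
By \eqref{product}, the Cauchy--Schwarz inequality and Lemma \ref{L:area},
\[
8\iint_{0<y<x<1}\re\big(\xi c_1(y)c_1(x)\big)\,dy\,dx\le4\int_0^1u^2+4\int_0^1\rho\,|\beta|^2 .
\]
By Lemma \ref{L:P}(c) and \eqref{product} with $y=x$,
\[
-\re(\xi c_2)\le1-|c_1|^2-\re(\xi c_1^2)=1-2u^2-2\cos^2h\,|\beta|^2 .
\]
Observe that $\rho(x)-x\cos^2h=1-x$ and that $u^2+|\beta|^2\le|c_1|^2\le1$. Collecting the two estimates we conclude that
\[
\re(\xi a_3)\le1+4\int_0^1(1-x)\big(u^2+|\beta|^2\big)\,dx\le3 .
\]
The Koebe functions belong to $\LL$ by Section \ref{SS:one}, so both bounds are attained.
\end{proof}

\subsection{The higher coefficients}

\begin{proof}[Proof of Theorem \ref{T:main}\textup{(b)}]
By Proposition \ref{P:negative} we can choose $\omega$ with $\|\omega\|_1=1$ and $Q_n(\omega)<0$. By Proposition \ref{P:variation}, the $n$-th coefficient of $f^{\eps\omega}\in\LL$ satisfies
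\[
|a_n|\ge n+\frac{\eps^2}2|Q_n(\omega)|-\frac{n\eps^4}{20}>n
\]
for all small $\eps>0$. As $\eps\to0$, the functions \eqref{kappa} associated with $\eps\omega$ converge uniformly to $j$. Hence, by \eqref{an}, the $m$-th coefficient of $f^{\eps\omega}$ converges to $mj^{m-1}$ for every $m$. The bound \eqref{area} turns this into locally uniform convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}\textup{(c)}]
Let $\phi$ be given by Lemma \ref{L:limit}. Fix $\eps\in\left]0,1\right]$ so small that
\[
2\delta:=\frac{\eps^2}2|Q_\infty(\phi)|-\frac{\eps^4}{20}>0 .
\]
For large $n$ the function $\omega_n(y):=4n^2\eps\,\phi(4n^2y)$ is supported in $[0,1]$, and $\|\omega_n\|_1=\eps$. If $1-t/(2n^2)=\cos\varphi$ with $\varphi\in[0,\pi]$, then $\sin(\varphi/2)=\sqrt t/(2n)$. It follows that
\[
\frac1n\,U_{n-1}\Big(1-\frac{t}{2n^2}\Big)\longrightarrow K(t)\qquad\text{as } n\to\infty,
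\]
uniformly on bounded subsets of $[0,\infty[$. Therefore $Q_n(\omega_n)/n\to\eps^2Q_\infty(\phi)$. Applying \eqref{variation} to $f^{\omega_n}$ we obtain $\liminf_{n\to\infty}A_n/n\ge1+2\delta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{dB}
L. de Branges, \emph{A proof of the Bieberbach conjecture}, Acta Math. \textbf{154} (1985), 137--152.

\bibitem{GGS}
S.G. Gal, J.O. Gonz\'alez-Cervantes, I. Sabadini, \emph{On some geometric properties of slice regular functions of a quaternion variable}, Complex Var. Elliptic Equ. \textbf{60} (2015); arXiv:1410.2623.

\bibitem{GS}
G. Gentili, D.C. Struppa, \emph{A new theory of regular functions of a quaternionic variable}, Adv. Math. \textbf{216} (2007), 279--301.

\bibitem{GP}
R. Ghiloni, A. Perotti, \emph{Slice regular functions on real alternative algebras}, Adv. Math. \textbf{226} (2011), 1662--1691.

\bibitem{GHK}
I. Graham, H. Hamada, G. Kohr, \emph{Parametric representation of univalent mappings in several complex variables}, Canad. J. Math. \textbf{54} (2002), 324--351.

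\bibitem{Kac}
M. Kac, \emph{A stochastic model related to the telegrapher's equation}, Rocky Mountain J. Math. \textbf{4} (1974), 497--509.

\bibitem{Loe}
K. L\"owner, \emph{Untersuchungen \"uber schlichte konforme Abbildungen des Einheitskreises. I}, Math. Ann. \textbf{89} (1923), 103--121.

\bibitem{Pom}
Ch. Pommerenke, ``Univalent Functions'', Vandenhoeck \& Ruprecht, G\"ottingen, 1975.

\bibitem{RW2}
G. Ren, X. Wang, \emph{Carath\'eodory theorems for slice regular functions}, Complex Anal. Oper. Theory \textbf{9} (2015), 1229--1243.

\bibitem{RW}
G. Ren, X. Wang, \emph{The growth and distortion theorems for slice monogenic functions}, Pacific J. Math. \textbf{290} (2017); arXiv:1410.4369.

\bibitem{XR}
Z. Xu, G. Ren, \emph{Slice starlike functions over quaternions}, J. Geom. Anal. \textbf{28} (2018); arXiv:1611.10234.

\end{thebibliography}

\end{document}
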